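\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\newcommand{\ex}{\mathfrak{e}}

\title[The extravagance dichotomy over rotations]{A short proof of the extravagance
dichotomy for ergodic sums over rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R_\alpha$ be an irrational rotation of the circle and let
$\phi(x)=\frac1x+\frac1{1-x}$. Kanigowski and Schindler proved that the limsup of
$\phi\circ R_\alpha^N$ divided by the Birkhoff sum $S_N(\phi)$ is almost surely $0$ or
almost surely $\infty$, and that an explicit series in the continued fraction
denominators of $\alpha$ decides which. We give a short, self-contained proof. Reading
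the orbit backwards from a close visit to the singularity bounds the Birkhoff sum in
terms of $H_N=\sum_{k=1}^N\|k\alpha\|^{-1}$, which does not depend on the starting
point. This leaves a shrinking target problem, which one counting estimate solves. The
proof also shows that the limsup is infinite exactly when $\sum 1/H_N$ diverges.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider an ergodic transformation $T$ preserving a probability measure, a positive
measurable function $f$, and the sums $S_N(f)=\sum_{k=0}^{N-1}f\circ T^k$. The
\emph{extravagance}
\[
 \ex(f)=\limsup_{N\to\infty}\frac{f\circ T^N}{S_N(f)}
\]
measures how far one summand can outweigh all the earlier ones. For integrable $f$ it
vanishes almost everywhere (a.e.) by the ergodic theorem. For non-integrable $f$ the
answer depends on the system. By a result of Kesten it is infinite when the summands are
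independent, while Tanny found a Markov chain for which it vanishes; see
\cite[Section~1]{KS} for these results and references. Aaronson and Nakada \cite{AN}
showed that the values in between occur as well.

For rotations and observables with a power singularity, Auer and Schindler \cite{AS}
studied the sums that remain when the largest terms are removed. Kanigowski and Schindler
\cite{KS} then determined the extravagance for every irrational angle. The purpose of
this note is a simpler proof of their main theorem. We state it in
Subsection~\ref{subsec:results}. In Subsection~\ref{subsec:method} we describe the
argument and its sources.

\subsection{Extravagance over an irrational rotation}\label{subsec:results}
Let $\lambda$ be Lebesgue measure on $\T=\mathbb{R}/\mathbb{Z}$, and write $\|x\|$ for
the distance from $x$ to the nearest integer. Fix an irrational $\alpha\in(0,1)$ with
continued fraction convergents $p_n/q_n$. We take $T=R_\alpha\colon x\mapsto x+\alpha$
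and
\[
 \phi(x)=\frac1x+\frac1{1-x},\qquad 0<x<1.
\]
The countably many orbit points of $0$ are ignored. Series indexed by $n$ run over the
$n$ with $q_n\geq16$, which has no effect on their convergence.

\begin{theorem}[{\cite[Theorem~1.1]{KS}}]\label{thm:main}
Put
\[
 W_n=\begin{cases}
 \dfrac{\log q_{n+1}-\log q_n}{\log q_n}&\text{if }q_{n+1}<2q_n\log q_n,\\[3ex]
 \dfrac{\max\big\{1,\ \log\log q_n-\log\log\frac{q_{n+1}}{q_n\log q_n}\big\}}{\log q_n}
 &\text{if }q_{n+1}\geq2q_n\log q_n.
 \end{cases}
\]
If $\sum_nW_n<\infty$, then $\ex(\phi)=0$ a.e. If $\sum_nW_n=\infty$, then
$\ex(\phi)=\infty$ a.e.
\end{theorem}

Our proof passes through two simpler forms of this criterion. Define
\[
 V_n=\frac{\log\min\{q_{n+1}/q_n,\ \log q_n\}}{\log q_n}
 \qquad\text{and}\qquad
 H_N=\sum_{k=1}^N\frac1{\|k\alpha\|}.
\]

\begin{theorem}\label{thm:series}
The series $\sum_nW_n$, $\sum_nV_n$ and $\sum_N1/H_N$ converge or diverge together.
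\end{theorem}

The argument also covers the stronger singularities
$\phi_\gamma(x)=x^{-\gamma}+(1-x)^{-\gamma}$.

\begin{theorem}[{\cite[Theorem~1.4]{KS}}]\label{thm:gamma}
If $\gamma>1$, then $\ex(\phi_\gamma)=\infty$ a.e., whatever the irrational $\alpha$.
\end{theorem}

\subsection{Shrinking targets and the method of proof}\label{subsec:method}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{KS}. It
estimates $S_N(\phi)(x)$ from both sides on each range $jq_n\leq N\leq(j+1)q_n$ and
approximates the set where the ratio is large from inside and from outside. It then
evaluates the measures of these sets in several regimes of $q_{n+1}/q_n$, proves that the
inner sets are asymptotically independent, and applies a Borel--Cantelli lemma of Chandra.

From \cite{KS} we keep the division into two steps and the crude bound
$S_N(\phi)\gg N\log q_n$ for $N\geq q_n$. Three observations replace the rest.
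\begin{itemize}
\item The indices with $\log(q_{n+1}/q_n)>\sqrt{\log q_n}$ are too sparse to matter, and
for all others $W_n$ is comparable to $V_n$. The crude bound therefore suffices in the
convergence case.
\item If $\|x+N\alpha\|<1/(2H_N)$, then $S_N(\phi)(x)\leq4H_N$ by the triangle
inequality. So in the divergence case it suffices to hit a single interval, of radius
$\epsilon/H_N$ at time $N$, infinitely often.
\item These intervals are nested, so ergodicity turns positive measure into full measure.
No asymptotic independence is needed. A rough second moment bound is enough, and it comes
from the same counting estimate that bounds $H_N$.
\end{itemize}

The closest work on shrinking targets is due to D.\,H.~Kim. His
\cite[Theorem~2.1]{Kim} shows that $\sum V_n=\infty$ is the condition for
$\liminf N\log N\,\|x+N\alpha\|=0$ a.e. Our estimate \eqref{eq:Bn} follows the
convergence part of his proof, and a sparse set of indices is also discarded in
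\cite[Proposition~2.4]{Kim}. Lemma~\ref{lem:target} is contained in the theorem of Fuchs
and Kim \cite[Theorem~1.2]{FK}. We prove it directly by the classical combination of a
second moment bound and a zero--one law, which T.~Kim and Neckrasov \cite{KN} also use
for targets in any dimension. Bounds for $H_N$ such as \eqref{eq:H} are known, see
\cite{BHV}. None of these results is assumed below. We use only the standard
inequalities \eqref{eq:cf}, the first Borel--Cantelli lemma and the ergodicity of
$R_\alpha$.

\section{Proofs}
We abbreviate
\[
 L_n=\log q_n,\qquad d_n=L_{n+1}-L_n,\qquad\text{so that}\qquad
 V_n=\frac{\min\{d_n,\log L_n\}}{L_n}.
\]
For $q_n\geq16$ we have $\log L_n\geq1$. About $\phi$ we need only that
\begin{equation}\label{eq:phi}
 \frac1{\|x\|}\leq\phi(x)\leq\frac2{\|x\|}.
\end{equation}
About continued fractions we need that, for $n\geq1$, the integers $p_n,q_n$ are coprime
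and
\begin{equation}\label{eq:cf}
 |q_n\alpha-p_n|<\frac1{q_{n+1}},\qquad\qquad
 \|k\alpha\|>\frac1{2q_n}\quad\text{for }0<k<q_n,
\end{equation}
see \cite{Kh}. By the second inequality, any $q_n$ consecutive multiples of $\alpha$ are
more than $1/(2q_n)$ apart in $\T$, so at most $1+4rq_n$ of them lie within distance $r$
of $0$. This gives the counting estimate: if $I$ consists of at most $q_n$ consecutive
integers, then
\begin{equation}\label{eq:count}
 \#\{k\in I:\|k\alpha\|<r\}\leq6rq_n\qquad\text{for all }r\geq\frac1{2q_n}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
We first replace $W_n$ by $V_n$. Call $n$ \emph{regular} if $d_n\leq\sqrt{L_n}$ and
\emph{exceptional} otherwise.

\begin{lemma}\label{lem:WV}
The sum of $V_n$ over the exceptional $n$ is finite. Moreover, $\sum W_n<\infty$ if and
only if $\sum V_n<\infty$.
\end{lemma}

\begin{proof}
For exceptional $n$ we have $L_{n+1}>L_n+\sqrt{L_n}\geq(\sqrt{L_n}+\frac13)^2$. Hence the
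$m$-th exceptional index satisfies $\sqrt{L_n}\geq m/3$, and so
$V_n\leq(\log L_n)/L_n\leq3L_n^{-2/3}\leq3(m/3)^{-4/3}$. This is summable in $m$.

It now suffices to show that $W_n\leq2V_n$ for all $n$, and that $W_n\geq V_n/2$ for
regular $n$. If $d_n<\log(2L_n)$, then $L_nW_n=d_n\leq2\log L_n$, so
$V_n\leq W_n\leq2V_n$. If $d_n\geq\log(2L_n)$, then
\[
 L_nV_n=\log L_n\qquad\text{and}\qquad
 L_nW_n=\max\{1,\ \log L_n-\log(d_n-\log L_n)\}.
\]
As $d_n-\log L_n\geq\log2>1/e$, the maximum is at most $1+\log L_n\leq2\log L_n$. For
regular $n$ it is at least $\log L_n-\log\sqrt{L_n}=\frac12\log L_n$.
\end{proof}

\medskip
\noindent\textbf{Step 1: if $\sum V_n<\infty$, then $\ex(\phi)=0$ a.e.}

For any $x$, each arc $[\frac{j-1}{q_n},\frac j{q_n})$, $1\leq j\leq q_n$, contains
exactly one of the points $x+kp_n/q_n$, $0\leq k<q_n$. For this $k$, \eqref{eq:cf} gives
$\|x+k\alpha\|\leq(j+1)/q_n\leq2j/q_n$. Thus
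$S_{q_n}(\phi)(x)\geq\sum_{j\leq q_n}q_n/(2j)\geq q_nL_n/2$. An orbit segment of length
$N\geq q_n$ contains at least $N/(2q_n)$ disjoint segments of length $q_n$. Therefore
$S_N(\phi)\geq NL_n/4$, and
\begin{equation}\label{eq:ratio}
 \frac{\phi(x+N\alpha)}{S_N(\phi)(x)}\leq\frac8{NL_n\|x+N\alpha\|}
 \qquad\text{for }N\geq q_n.
\end{equation}
Fix $c\in\N$, and let $B_n$ be the set of $x$ such that $\|x+N\alpha\|<c/(NL_n)$ for some
$N\in[q_n,q_{n+1})$. We claim that
\begin{equation}\label{eq:Bn}
 \lambda(B_n)\leq8cV_n.
\end{equation}
Put $M=\max\{q_n,q_{n+1}/L_n\}$. Since $\frac1N\leq2\log\frac{N+1}N$, the times $N\geq M$
contribute measure at most
\[
 \sum_{M\leq N<q_{n+1}}\frac{2c}{NL_n}\leq\frac{4c}{L_n}\log\frac{q_{n+1}}M=4cV_n.
\]
The other times satisfy $q_n\leq N<q_{n+1}/L_n$. They exist only if $d_n>\log L_n$, in
which case $V_n\geq1/L_n$. Every $x$ that they contribute satisfies
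\[
 \|q_nx\|\leq q_n\|x+N\alpha\|+N\|q_n\alpha\|<\frac c{L_n}+\frac1{L_n}\leq\frac{2c}{L_n},
\]
and such $x$ form a set of measure at most $4c/L_n\leq4cV_n$. This proves \eqref{eq:Bn}.

By the first Borel--Cantelli lemma, a.e.\ $x$ lies in only finitely many $B_n$, and then
$\ex(\phi)(x)\leq8/c$ by \eqref{eq:ratio}. Letting $c\to\infty$ completes Step~1.

\medskip
\noindent\textbf{Step 2: if $\sum V_n=\infty$, then $\ex(\phi)=\infty$ a.e.}

We use two consequences of \eqref{eq:count}.

\begin{lemma}\label{lem:H}
If $\sum V_n=\infty$, then $\sum1/H_N=\infty$.
\end{lemma}

\begin{proof}
Let $q_n\leq N<q_{n+1}$ and $\nu(r)=\#\{1\leq k\leq N:\|k\alpha\|<r\}$. By \eqref{eq:cf},
$\nu(r)=0$ for $r\leq1/(2q_{n+1})$. By \eqref{eq:count}, $\nu(r)\leq6rq_{n+1}$ for larger
$r$. Covering $\{1,\dots,N\}$ by at most $2N/q_n$ blocks of length $q_n$, we also get
$\nu(r)\leq12rN$ for $r\geq1/(2q_n)$. Finally, $\nu(r)=N$ for $r>1/2$. Splitting the
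following integral at $1/(2q_{n+1})$, $1/(2q_n)$ and $1/2$ gives
\begin{equation}\label{eq:H}
 H_N=\int_0^\infty\frac{\nu(r)}{r^2}\,\mathrm{d}r\leq6q_{n+1}d_n+12NL_n+2N.
\end{equation}
Now let $n$ be regular and put $M=\max\{q_n,\lfloor q_{n+1}/\sqrt{L_n}\rfloor\}$. For
$M\leq N<q_{n+1}$ we have $q_{n+1}\leq2N\sqrt{L_n}$ and $d_n\leq\sqrt{L_n}$, so
$H_N\leq26NL_n$. Hence
\[
 \sum_{M\leq N<q_{n+1}}\frac1{H_N}\geq\frac{\log(q_{n+1}/M)}{26L_n}
 \geq\frac{\min\{d_n,\frac12\log L_n\}}{26L_n}\geq\frac{V_n}{52}.
\]
By Lemma~\ref{lem:WV}, the sum of $V_n$ over the regular $n$ diverges.
\end{proof}

\begin{lemma}\label{lem:target}
Let $(\psi_N)_{N\geq1}$ be non-increasing, with $0<\psi_N\leq\|N\alpha\|$ and
$\sum\psi_N=\infty$. Then for a.e.\ $x$ there are infinitely many $N$ with
$\|x+N\alpha\|<\psi_N$.
\end{lemma}

\begin{proof}
Multiplying $\psi$ by a small constant, we may assume that $2\psi_1\leq1/(2q_1)$. Put
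$\Psi_K=\psi_1+\dots+\psi_K$. We claim that
\begin{equation}\label{eq:returns}
 \sum_{\substack{1\leq k\leq K\\ \|k\alpha\|<r}}\psi_k\leq6r(1+\Psi_K)
 \qquad\text{for }0<r\leq\frac1{2q_1}.
\end{equation}
Choose $n\geq1$ with $1/(2q_{n+1})<r\leq1/(2q_n)$. Cut $\{1,\dots,K\}$ into consecutive
blocks of length $q_{n+1}$, the last one possibly shorter. By \eqref{eq:count}, each
block supplies at most $6rq_{n+1}$ terms of the sum. By \eqref{eq:cf}, every term has
$k\geq q_n$, and hence $\psi_k\leq\psi_{q_n}\leq\|q_n\alpha\|<1/q_{n+1}$. So the first
block contributes at most $6r$. In any later block, each term is at most the average of
$\psi$ over the preceding block. Such a block therefore contributes at most $6r$ times
the sum of $\psi$ over the preceding block. Adding up gives \eqref{eq:returns}.

Let $E_N=\{x:\|x+N\alpha\|<\psi_N\}$ and $Z_K=\sum_{N=1}^K\chi_{E_N}$, so that
$\int Z_K\,\mathrm{d}\lambda=2\Psi_K$. The set $E_N\cap E_{N+k}$ has measure at most
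$2\psi_{N+k}\leq2\psi_k$, and it is empty unless $\|k\alpha\|<2\psi_N$. Once
$\Psi_K\geq1$, \eqref{eq:returns} with $r=2\psi_N$ therefore gives
\[
 \int Z_K^2\,\mathrm{d}\lambda
 \leq2\Psi_K+2\sum_{N=1}^K24\psi_N(1+\Psi_K)\leq100\Psi_K^2.
\]
By the Cauchy--Schwarz inequality,
\[
 \Psi_K\leq\int_{\{Z_K\geq\Psi_K\}}Z_K\,\mathrm{d}\lambda
 \leq10\Psi_K\,\lambda(Z_K\geq\Psi_K)^{1/2}.
\]
Thus $\lambda(Z_K\geq\Psi_K)\geq\frac1{100}$ for all large $K$, and the points with
$Z_K\geq\Psi_K$ for infinitely many $K$ form a set of measure at least $\frac1{100}$.
Since $\Psi_K\to\infty$, they all lie in $E=\limsup E_N$. Finally,
$R_\alpha E_{N+1}\subset E_N$ implies $R_\alpha E\subset E$, so $\lambda(E)=1$ by
ergodicity.
\end{proof}

To finish Step~2, note that $\sum1/H_N=\infty$ by Lemma~\ref{lem:H}. Fix
$0<\epsilon\leq\frac12$. Since $1/H_N\leq\|k\alpha\|$ for $1\leq k\leq N$,
Lemma~\ref{lem:target} applies to $\psi_N=\epsilon/H_N$. So for a.e.\ $x$ there are
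infinitely many $N$ for which $y=x+N\alpha$ satisfies $\|y\|<\epsilon/H_N$. For such $N$,
\[
 \|y-k\alpha\|\geq\|k\alpha\|-\|y\|\geq\tfrac12\|k\alpha\|\qquad(1\leq k\leq N).
\]
Reading the orbit backwards from $y$ and using \eqref{eq:phi}, we obtain
\begin{equation}\label{eq:back}
 S_N(\phi)(x)=\sum_{k=1}^N\phi(y-k\alpha)\leq4H_N<\frac{4\epsilon}{\|y\|}
 \leq4\epsilon\,\phi(x+N\alpha).
\end{equation}
Hence $\ex(\phi)\geq1/(4\epsilon)$ a.e., and letting $\epsilon\to0$ along a sequence
completes Step~2. Together with Lemma~\ref{lem:WV}, the two steps prove
Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem \ref{thm:series}}
By Lemmas~\ref{lem:WV} and~\ref{lem:H}, it remains to show that $\sum1/H_N=\infty$
implies $\sum V_n=\infty$. The last paragraph of Step~2 derives $\ex(\phi)=\infty$ a.e.\
from $\sum1/H_N=\infty$ alone. By Step~1, this rules out $\sum V_n<\infty$.\qed

\subsection{Proof of Theorem \ref{thm:gamma}}
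Replace $H_N$ by $G_N=\big(\sum_{k=1}^N\|k\alpha\|^{-\gamma}\big)^{1/\gamma}$. For
$N<q_n$, the points $0,\alpha,\dots,N\alpha$ are more than $1/(2q_n)$ apart, so
$G_N^\gamma\leq2\sum_{j\geq1}(2q_n/j)^\gamma$. Thus $G_N\leq Cq_n$, where $C$ depends
only on $\gamma$. The sums $\sum_{q_n/2\leq N<q_n}1/G_N$ are then bounded away from $0$
for large $n$, so $\sum1/G_N=\infty$. Again $1/G_N\leq\|k\alpha\|$ for $1\leq k\leq N$,
and Lemma~\ref{lem:target} applies to $\psi_N=\epsilon/G_N$ for $0<\epsilon\leq\frac12$.
As in \eqref{eq:back}, for a.e.\ $x$ there are infinitely many $N$ with
\[
 S_N(\phi_\gamma)(x)\leq2(2G_N)^\gamma<2(2\epsilon)^\gamma\,\phi_\gamma(x+N\alpha).
\]
Letting $\epsilon\to0$ along a sequence proves the theorem.\qed

\begin{thebibliography}{9}

\bibitem{AN}
J.~Aaronson and H.~Nakada,
\emph{Extravagance, irrationality and Diophantine approximation},
arXiv:2409.19393.

\bibitem{AS}
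M.~Auer and T.\,I.~Schindler,
\emph{Trimmed ergodic sums for non-integrable functions with power singularities over
irrational rotations}, arXiv:2503.22242.

\bibitem{BHV}
V.~Beresnevich, A.~Haynes and S.~Velani,
\emph{Sums of reciprocals of fractional parts and multiplicative Diophantine
approximation}, Mem. Amer. Math. Soc. \textbf{263} (2020); arXiv:1511.06862.

\bibitem{FK}
M.~Fuchs and D.\,H.~Kim,
\emph{On Kurzweil's 0-1 law in inhomogeneous Diophantine approximation},
Acta Arith. \textbf{173} (2016), 41--57; arXiv:1501.04714.

\bibitem{KS}
A.~Kanigowski and T.\,I.~Schindler,
\emph{The influence of the maximal summand on ergodic sums of non-integrable observables
over rotations}, arXiv:2508.18216.

\bibitem{Kh}
A.\,Ya.~Khinchin,
\emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem{Kim}
D.\,H.~Kim,
\emph{On the refined shrinking target property of rotations},
arXiv:1201.4568.

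\bibitem{KN}
T.~Kim and V.~Neckrasov,
\emph{Twisted Diophantine approximation I: Asymptotic theory},
arXiv:2609.36411.

\end{thebibliography}

\end{document}
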